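\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\hP}{\widehat\Phi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The whole spectrum of the Hessian of balancing energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L\to X$ be a positive Hermitian line bundle over a compact complex manifold. Write $\lambda_j$ for the eigenvalues of the Hessian $\D^*\D$ of Mabuchi energy, and $\nu_{j,k}$ for those of the Hessian of balancing energy at the $k^{\text{th}}$ Kodaira embedding. Fine proved that $\nu_{j,k}\sim\lambda_j/64\pi^3k^2$ for fixed $j$, when $\Aut(X,L)/\C^*$ is discrete. We prove, with no hypothesis on automorphisms and uniformly over all $j$, that
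\[
4\pi\nu_{j,k}=\big(1-(1+x)e^{-x}\big)\big(1+O(k^{-1})\big),\qquad x=\sqrt{2\lambda_j}\big/4\pi k .
\]
The error term is optimal. We also compare the eigenspaces uniformly in $j$. For fixed $j$ we obtain complete asymptotic expansions of the eigenvalues, with an explicit second term, and of the eigenspaces, in $C^\infty$. As an application we find the exact growth of the inverse Hessian in operator norm, a quantity about which Donaldson asked.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $X$ be a compact connected complex manifold of dimension $n\geq1$. Let $h$ be a Hermitian metric in a line bundle $L\to X$ such that $\omega=\frac{i}{2\pi}F_h$ is K\"ahler. For a real function $f$ with Hamiltonian vector field $v_f$, put $\D f=\bar\partial v_f$. The fourth-order operator $\D^*\D$ is the Hessian of Mabuchi energy, whose critical points are the metrics of constant scalar curvature. We list its eigenvalues, with multiplicity, as $0=\lambda_0\leq\lambda_1\leq\cdots$.

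In Donaldson's work \cite{D1}, such metrics are approximated by balanced embeddings, the critical points of balancing energy. Give $H^0(X,L^k)$ its $L^2$-inner-product $\Hilb_k(h)$, and write $N_k$ for its dimension. For large $k$ an orthonormal basis embeds $X$ in $\C\mathbb P^{N_k-1}$. A Hermitian endomorphism $A$ of $H^0(X,L^k)$ induces a holomorphic vector field on projective space, and $P_kA$ denotes the normal component of this field along $X$. The Hessian of balancing energy is $P_k^*P_k$; we normalise it as in \cite{F}, see (\ref{hessian}) below. It has $N_k^2$ eigenvalues $\nu_{0,k}\leq\nu_{1,k}\leq\cdots$.

When $\Aut(X,L)/\C^*$ is discrete, Donaldson showed that $\nu_{1,k}\geq ck^{-4}$, and Phong and Sturm \cite{PS} improved this to $ck^{-2}$. Fine then identified the bottom of the spectrum.

\begin{theorem}[Fine {\cite[Theorems 3 and 4]{F}}]\label{fine}
Suppose $\Aut(X,L)/\C^*$ is discrete. For each fixed $j$,
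\[
\nu_{j,k}=\frac{\lambda_j}{64\pi^3k^2}+O(k^{-3}).
\]
The corresponding eigenspaces converge to those of $\D^*\D$ in the Sobolev space $L^2_2$, with error $O(k^{-1/2})$.
\end{theorem}

Keller, Meyer and Seyyedali \cite{KMS} proved an analogue for vector bundles. Lower bounds for the Hessian in the presence of automorphisms occur in work on extremal metrics \cite{Ha,ST}. Ioos, Kaminker, Polterovich and Shmoish \cite{IKPS} found the asymptotics of each eigenvalue of the Berezin transform, confirming a prediction of Donaldson \cite{D2}, and proved smooth subconvergence of its eigenfunctions. Ioos and Polterovich \cite{IP} related the Berezin transform to the Hessian at a balanced embedding, and computed the rate of convergence of Donaldson's iteration.

These results concern a bounded number of eigenvalues, whereas the Hessian has about $k^{2n}$ of them. The purpose of this article is to describe them all. Two ideas are borrowed from the works above. One is to pass from matrices to an integral operator on functions, as in \cite{IKPS,IP}. The other is to compare that operator with the heat operator, as in \cite{D2,LiM,IKPS}; see also Lebeau and Michel \cite{LeM} for random walks. The new ingredient is Proposition \ref{key}, a comparison whose error is small \emph{relative to the Hessian itself} at every frequency.

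\subsection{Overview of results}

No assumption is made on $\Aut(X,L)$. Put
\[
\hbar=\frac1{4\pi k},\qquad \Phi(x)=1-(1+x)e^{-x},\qquad \Phi_{j,k}=\Phi\big(\hbar\sqrt{2\lambda_j}\big).
\]
The function $\Phi(x)=\int_0^xte^{-t}dt$ increases from $0$ to $1$, and $\Phi(x)\sim x^2/2$ as $x\to0$. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all large $k$ and all $0\leq j<N_k^2$,
\[
\big|4\pi\nu_{j,k}-\Phi_{j,k}\big|\leq Ck^{-1}\,\Phi_{j,k}.
\]
\end{theorem}

To compare eigenvectors we need some notation. Let $\Pi_x$ be the orthogonal projection of $H^0(X,L^k)$ onto the line orthogonal to the sections vanishing at $x$. The \emph{covariant symbol} of $A$ is the function $\sigma(A)(x)=\tr(A\Pi_x)$; it is $4\pi H(A)$ in the notation of \cite{F}. On matrices we use
\[
\langle A,B\rangle=k^{-n}\tr(AB),\qquad \|A\|_p=\big(k^{-n}\tr|A|^p\big)^{1/p},
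\]
with $\|A\|_\infty$ the operator norm. We also write
\[
\cP=4\pi P_k^*P_k,\qquad \cL=(2\D^*\D)^{1/2}.
\]
Choose orthonormal eigenbases $A_0,A_1,\dots$ for $\cP$ and $\phi_0,\phi_1,\dots$ for $\D^*\D$, ordered by eigenvalue.

\begin{theorem}\label{vectors}
The following hold for large $k$, with $C$ independent of $k,r,s,A,B$.
\begin{enumerate}
\item Fix $1<p<\infty$. For every Hermitian $A$,
\[
\|\sigma(\cP A)-\Phi(\hbar\cL)\sigma(A)\|_{L^p}\leq Ck^{-1}\big(\|\cP A\|_p+k^{-2}\|A\|_p\big).
\]
\item If $A,B$ lie in the span of $A_0,\dots,A_r$, then
\[
\big|\langle A,B\rangle-\langle\sigma(A),\sigma(B)\rangle_{L^2}\big|\leq Ck^{-1}(1+r)^{1/n}\|A\|_2\|B\|_2 .
\]
\item Suppose $\lambda_r<\lambda_s$ and $s<N_k^2$. In the matrix $\langle\sigma(A_i),\phi_j\rangle_{L^2}$, the blocks $\{i\leq r,\ j\geq s\}$ and $\{i\geq s,\ j\leq r\}$ have operator norm at most $Ck^{-1}\Phi_{s,k}/(\Phi_{s,k}-\Phi_{r,k})$.
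\end{enumerate}
\end{theorem}

For a fixed eigenvalue one can go to all orders. Let $T_f$ be the Toeplitz operator of $f$, that is, multiplication by $f$ followed by projection to $H^0(X,L^k)$. A sequence of Hermitian matrices is a \emph{Toeplitz sequence} if it has an asymptotic expansion $\sum_{i\geq0}\hbar^iT_{f_i}$ in operator norm, with $f_i$ smooth and real. We call $f_0$ its \emph{principal symbol}.

\begin{theorem}\label{expansion}
Let $\lambda=\lambda_r=\dots=\lambda_s$ be an eigenvalue of $\D^*\D$ of multiplicity $s-r+1$, with eigenspace $V$. Let $F_k$ be the span of $A_r,\dots,A_s$.
\begin{enumerate}
\item There are isometries $U_k\colon V\to F_k$ such that each $U_k\phi$ is a Toeplitz sequence with principal symbol $\phi$. In particular $\sigma(U_k\phi)$ has a complete expansion in $C^\infty$, and the point of $\sigma(F_k)$ nearest to $\phi$ in $L^2$ is $\phi+O(k^{-1})$ in $C^\infty$.
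\item For $r\leq j\leq s$ there is a complete expansion in powers of $\hbar$,
\[
4\pi\nu_{j,k}\sim\lambda\hbar^2+\kappa_j\hbar^3+\cdots .
\]
Here $\kappa_r\leq\dots\leq\kappa_s$ are the eigenvalues of the quadratic form on $V$
\[
\kappa(\phi)=\int_X\Big(\tfrac43\phi_{abc}\phi_{\bar a\bar b\bar c}+2R_{a\bar cb\bar d}\,\phi_{\bar a\bar b}\phi_{cd}-\lambda|d\phi|^2-\tfrac\lambda2S\phi^2\Big)\frac{\omega^n}{n!},
\]
where $R$ is the curvature tensor and $S$ the scalar curvature.
\end{enumerate}
\end{theorem}

\subsection{Applications}

Theorem \ref{main} gives the exact range in which Fine's asymptotic formula is valid, and it gives a Weyl law.

\begin{corollary}
\begin{enumerate}
\item Let $j=j(k)$ with $\lambda_j>0$. Then $64\pi^3k^2\nu_{j,k}/\lambda_j=1+O(j^{1/n}/k)$, and this ratio tends to $1$ if and only if $j=o(k^n)$.
\item For fixed $x>0$,
\[
\#\{j:4\pi\nu_{j,k}\leq\Phi(x)\}=\frac{\mathrm{Vol}(X)}{n!}(kx)^n+O(k^{n-1/2}).
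\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Weyl's law \cite{Ho}, the number of $j$ with $\sqrt{2\lambda_j}\leq\mu$ is $\mathrm{Vol}(X)(\mu/4\pi)^n/n!+O(\mu^{n-1/2})$. Part 2 follows at once. The ratio in part 1 is $(1+O(k^{-1}))\int_0^12te^{-tx}dt$, where $x=\hbar\sqrt{2\lambda_j}$ is comparable to $j^{1/n}/k$. The integral is $1+O(x)$ and is strictly decreasing in $x$.
\end{proof}

The next result describes the top of the spectrum to second order. It shows that Theorem \ref{main} is sharp.

\begin{proposition}\label{sharp}
As $k\to\infty$, the distribution of the $N_k^2$ numbers $k(1-4\pi\nu_{j,k})$ converges weakly to that of the function $(S(x)+S(y))/16\pi$ on $X\times X$, with normalised volume. Hence, unless $S\equiv0$, the factor $k^{-1}$ in Theorem \ref{main} cannot be replaced by $o(k^{-1})$.
\end{proposition}

In \cite[\S4.3]{D1} Donaldson asked for the size of
\[
\Lambda_k=\max_{0\neq A\perp\ker P_k}\frac{\|A\|_\infty}{\|P_k^*P_kA\|_\infty},
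\]
and suggested $O(k)$. For $\Aut(X,L)/\C^*$ discrete, Fine disproved this by showing $\Lambda_k\geq ck^2$, while the estimate of Phong and Sturm gives $\Lambda_k=O(k^{2+n/2})$. We close the gap and find the constant.

\begin{theorem}\label{donaldson}
We have $\Lambda_k=64\pi^3\Gamma k^2+O(k)$, where
\[
\Gamma=\sup\Big\{\frac{\|f\|_{L^\infty}}{\|\D^*\D f\|_{L^\infty}}:0\neq f\in C^\infty(X),\ f\perp\ker\D\Big\}<\infty .
\]
\end{theorem}

Finally, the metric may be allowed to move with $k$.

\begin{theorem}\label{balanced}
Let $h_k$ be metrics in $L$ whose K\"ahler forms are $\omega+O(k^{-1})$ in $C^\infty$ and are invariant under the Killing fields $v_\phi$, $\phi\in\ker\D$. Then Theorems \ref{main}, \ref{vectors} and \ref{donaldson} hold for the Hessians at $\Hilb_k(h_k)$, with $\D$ still defined by $\omega$. In particular they hold for Donaldson's balanced embeddings, when $\omega$ has constant scalar curvature and $\Aut(X,L)/\C^*$ is discrete.
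\end{theorem}

Donaldson's question was posed for the wider class of embeddings with bounded geometry. We treat only those of Theorem \ref{balanced}.

\subsection{Technical background}

We state here the published results that we use. Write $dv=\omega^n/n!$, write $\beta_k(x,y)$ for the Bergman kernel and $\rho_k(x)=\beta_k(x,x)$, and let $\omega_k$ be the restriction of the Fubini--Study form to $X$. Then $T_f=\int f(y)\rho_k(y)\Pi_y\,dv(y)$.

\paragraph{The Bergman and heat kernels.}
There is a complete expansion $\rho_k\sim k^n(1+\hbar S/2+\cdots)$ in $C^\infty$ \cite[Ch.~4]{MM}. So $\omega_k=k\omega+\frac i{2\pi}\partial\bar\partial\log\rho_k=k\omega+O(k^{-1})$.

Away from the diagonal $\beta_k=O(k^{-\infty})$ in $C^\infty$. For $y=\exp_xZ$ with $Z$ small, and with $L$ trivialised by radial parallel transport,
\begin{equation}\label{offdiag}
\beta_k(x,y)=k^n\big(e^{-\pi k|Z|^2/2}+r_k\big),\qquad |\partial_Z^\alpha r_k|\leq C_{\alpha,m}\,k^{|\alpha|/2-1}(1+\sqrt k|Z|)^{-m}
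\end{equation}
for all $\alpha$ and $m$. This follows from the expansion of Dai, Liu and Ma (\cite[Theorem $4.18'$]{DLM}, \cite[Theorem 4.2.1]{MM}), whose $k^{-1/2}$ term vanishes for K\"ahler metrics \cite[Proposition 3]{MM2}. The kernel $p_\hbar(x,y)$ of $e^{-\hbar\Delta}$ satisfies the same statements with Gaussian $e^{-\pi k|Z|^2}$ \cite[Ch.~2]{BGV}.

\paragraph{Toeplitz operators.}
The product $T_fT_g$ has an expansion $T_{fg}+\sum_{i\geq1}\hbar^iT_{C_i(f,g)}$ in operator norm. The function $\sigma(T_f)$ has an expansion in $C^\infty$ with leading term $f$. The coefficients are given by differential operators; see \cite{BMS,KS} and \cite[Ch.~7]{MM}. These expansions, and those of the previous paragraph, are uniform on $C^\infty$-compact families of K\"ahler metrics.

Covariant symbols of Toeplitz sequences multiply according to the Berezin star product \cite{KS}, whose coefficients are computed in \cite{E,X}. In our normalisation, if $A$ is a Toeplitz sequence and $f=\sigma(A)$, then
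\begin{multline}\label{star}
\sigma(A^2)=f^2+\hbar|df|^2+\hbar^2|\D f|^2\\
+\hbar^3\big(\tfrac43f_{abc}f_{\bar a\bar b\bar c}+2R_{a\bar cb\bar d}f_{\bar a\bar b}f_{cd}-2S_{a\bar b}f_{\bar a}f_b\big)+O(\hbar^4).
\end{multline}
We use (\ref{star}) only to compute $\kappa$.

\paragraph{Two formulae of Fine.}
Neither of these needs a hypothesis on automorphisms. Put $M=\int\Pi_y\,\omega_k^n/n!$. By \cite[\S2]{F},
\begin{equation}\label{hessian}
\tr(A\,\cP B)=\re\tr(ABM)-\int_X\Big(\sigma(A)\sigma(B)+\frac1{4\pi}\big(d\sigma(A),d\sigma(B)\big)_{\omega_k}\Big)\frac{\omega_k^n}{n!}.
\end{equation}
Put $Q_f=T_{f+\hbar\Delta f}$, which is $\hbar$ times the derivative of $\Hilb_k$ along $e^{4\pi tf}h$. By \cite[Theorem 2]{F}, for smooth $f$ and $g$,
\begin{equation}\label{weak}
\langle Q_g,\cP Q_f\rangle=\hbar^2\int_Xg\,\D^*\D f\,dv+O(\hbar^3).
\end{equation}

\paragraph{Functions of $\cL$.}
The differential operator $\mathcal Z=\cL^2-\Delta^2$ has order at most two \cite[\S1]{F}. By Seeley's theorem \cite{Se}, $\cL$ is a classical pseudodifferential operator with the same principal symbol as $\Delta$. Put $U=\cL-\Delta$. Since $\mathcal Z=\Delta U+U\Delta+U^2$, the first-order symbol of $U$ vanishes. So \emph{$U$ has order zero}.

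We apply the multiplier theorem of Seeger and Sogge \cite{SS} to $\cL^{1/2}$ and $\Delta^{1/2}$. It shows that, for $\chi$ a Schwartz function on $[0,\infty)$ and $1<p<\infty$,
\begin{equation}\label{mult}
\chi(t\cL)\text{ and }\chi(t\Delta)\text{ are bounded on }L^p,\text{ uniformly in }0<t\leq1 .
\end{equation}

\subsection{A note on conventions}

Our normalisations agree with \cite{F}. The Riemannian Laplacian $\Delta$ is non-negative, and $L^p_a$ is the Sobolev space with $a$ derivatives, defined by $\omega$. Subscripts on functions are covariant derivatives in a unitary frame for $\omega=ig_{a\bar b}dz^a\wedge d\bar z^b$. In normal coordinates $R_{a\bar cb\bar d}=-\partial_b\partial_{\bar d}g_{a\bar c}$.

Throughout, $k$ is large and $C$ is independent of $k$. Unless another norm is named, $O(\cdot)$ refers to the operator norm for matrices and to the supremum norm for functions. We abbreviate
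\[
\Theta(x)=1-\Phi(x)=(1+x)e^{-x},\qquad \hP=\Phi(\hbar\cL),\qquad \Phi_j=\Phi_{j,k},
\]
and $\pi_0$ denotes the orthogonal projection onto $\ker\D$.

\section{Strategy of the proof}\label{strategy}

We first replace the Hessian by an operator on functions. Put $\theta_k=\omega_k^n/(k\omega)^n=1+O(\hbar^2)$ and
\[
\cM A=\tfrac12(AM+MA),\qquad W=\theta_k\Big(1+\frac1{4\pi}\Delta_{\omega_k}\Big).
\]
We have $M=T_{m_k}$, where $m_k=k^n\theta_k/\rho_k=1-\hbar S/2+O(\hbar^2)$. Hence
\begin{equation}\label{MW}
\|(\cM^{\pm1}-1)A\|_p\leq C\hbar\|A\|_p,\qquad W=1+\hbar\Delta+\hbar E_0+\hbar^2E_2,
\end{equation}
where $E_i$ is a bounded family of differential operators of order $i$. The operator $W$ is symmetric and positive on $L^2(dv)$.

Give matrices the inner product $\langle A,\cM B\rangle$, and give $L^2_1$ the inner product $\langle Wf,g\rangle_{L^2}$. With respect to these, the adjoint of $\sigma$ is
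\[
\sigma^\dagger f=\cM^{-1}\Big(k^n\int_X(Wf)(y)\,\Pi_y\,dv(y)\Big)=\cM^{-1}T_{k^n\rho_k^{-1}Wf}.
\]
Define $K=\sigma\sigma^\dagger$. Formula (\ref{hessian}) says precisely that
\begin{equation}\label{factor}
\cP=\cM(1-\sigma^\dagger\sigma),\qquad\text{and so}\qquad\sigma\,\cM^{-1}\cP=(1-K)\,\sigma .
\end{equation}

\begin{lemma}\label{reduce}
We have $0\leq K\leq1$ for the inner product $\langle Wf,g\rangle$. For $j<N_k^2$, let $\nu_j'$ be the $j^{\text{th}}$ min--max value, counted from $j=0$, of the quotient
\[
\langle W(1-K)f,f\rangle\big/\langle Wf,f\rangle,\qquad f\in L^2_1 .
\]
Then $4\pi\nu_{j,k}=(1+O(\hbar))\nu_j'$, uniformly in $j$.
\end{lemma}

\begin{proof}
The operators $\sigma\sigma^\dagger$ and $\sigma^\dagger\sigma$ are non-negative and have the same non-zero eigenvalues. Since $\cP\geq0$, these are at most $1$. By (\ref{factor}), the $\nu_j'$ are the min--max values of $\langle A,\cP A\rangle/\langle A,\cM A\rangle$. Now use (\ref{MW}).
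\end{proof}

In flat space $K$ is exactly $\Theta(\hbar\Delta)$. We shall prove two bounds for $K-\Theta(\hbar\cL)$. It is $O(\hbar)$ on $L^p$, which is useful at frequencies above $\sqrt k$. It is also $O(\hbar^3)$ from $L^p_4$ to $L^p$, which is useful below $\sqrt k$. Together these say that $1-K$ and $\hP$ agree up to a relative error $O(\hbar)$. Everything else is deduced from this.

\section{A collection of estimates}\label{estimates}

Put $w_k(x,y)=k^n(1+\sqrt k\,d(x,y))^{-2n-6}$. Then
\[
\int w_k(x,y)\,dv(y)\leq C,\qquad \int w_k(x,z)w_k(z,y)\,dv(z)\leq Cw_k(x,y).
\]
We call a family of operators on functions \emph{localised of size $\epsilon_k$} if its kernels are bounded by $C\epsilon_kw_k$. By Schur's test, such a family has norm $O(\epsilon_k)$ on every $L^p$. From (\ref{offdiag}) and its analogue for the heat kernel we obtain, for each $a$,
\begin{equation}\label{kernels}
|\nabla_y^a\beta_k|+|\nabla_y^ap_\hbar|\leq Ck^{a/2}w_k,\qquad\big|\nabla_y^a\big(k^{-n}|\beta_k|^2-p_\hbar\big)\big|\leq C\hbar k^{a/2}w_k .
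\end{equation}

\begin{lemma}\label{bounds}
For $1\leq p\leq\infty$ and each $a\geq0$,
\[
\|\nabla^a\sigma(A)\|_{L^p}\leq Ck^{a/2}\|A\|_p,\qquad\|\sigma^\dagger f\|_p\leq C\|f\|_{L^p}.
\]
In particular $K$ and $\cP$ are uniformly bounded in these norms.
\end{lemma}

\begin{proof}
We have $\sigma(A)(x)=\rho_k(x)^{-1}\langle A\beta_k(\cdot,x),\beta_k(\cdot,x)\rangle_{L^2}$. By (\ref{kernels}), $\|\nabla^a_x\beta_k(\cdot,x)\|_{L^2}\leq Ck^{(n+a)/2}$. This gives the first estimate for $p=\infty$.

For $p=1$, the singular value decomposition reduces us to $A=s\otimes t^*$ with $s,t$ unit sections. Then $\|A\|_1=k^{-n}$ and $\sigma(A)=(s,t)/\rho_k$. Schur's test and (\ref{kernels}) give $\|\nabla^as\|_{L^2}\leq Ck^{a/2}$, and likewise for $t$, which proves this case. The remaining $p$ follow by interpolation.

By (\ref{MW}) we now have $\|W\sigma(A)\|_{L^{p'}}\leq C\|A\|_{p'}$ for the dual exponent $p'$. Since $\langle A,\cM\sigma^\dagger f\rangle=\int f\,W\sigma(A)\,dv$, the second estimate follows by duality.
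\end{proof}

\begin{lemma}\label{local}
The operators $K-\Theta(\hbar\Delta)$ and $f\mapsto\sigma(T_f)-e^{-\hbar\Delta}f$ are localised of size $\hbar$.
\end{lemma}

\begin{proof}
The map $f\mapsto\sigma(T_f)$ has kernel $|\beta_k(x,y)|^2/\rho_k(x)$, so the second claim follows from (\ref{kernels}).

The kernel of $K$ is $W_yG(x,y)$, where $G(x,y)=k^n\tr(\Pi_x\cM^{-1}\Pi_y)$. Put $Y=\frac12(1-M)=T_{(1-m_k)/2}$. The Neumann series for $\cM^{-1}$ gives
\[
G(x,y)=\frac{k^n}{\rho_k(x)\rho_k(y)}\sum_{i,j\geq0}\binom{i+j}i\,Y^i(x,y)\,Y^j(y,x),
\]
where $Y^i(x,y)$ is the kernel of $Y^i$ and $Y^0(x,y)=\beta_k(x,y)$. Since $1-m_k=O(\hbar)$, the convolution inequality for $w_k$ gives
\[
|\nabla_y^aY^i(x,y)|\leq C(C\hbar)^ik^{a/2}w_k(x,y)\qquad(a\leq2),
\]
with $C$ independent of $i$. So the terms with $i+j\geq1$ contribute at most $C\hbar k^{a/2}w_k$ to $\nabla^a_yG$. Treating the term $i=j=0$ by (\ref{kernels}), we find $|\nabla_y^a(G-p_\hbar)|\leq C\hbar k^{a/2}w_k$ for $a\leq2$. The kernel of $K-\Theta(\hbar\Delta)$ is
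\[
W_y(G-p_\hbar)+(\hbar E_0+\hbar^2E_2)_y\,p_\hbar,
\]
and both terms are bounded by $C\hbar w_k$.
\end{proof}

\begin{lemma}\label{symbol}
If $A$ is a Toeplitz sequence with principal symbol $f$, then $\hbar^{-2}\cP A$ is a Toeplitz sequence with principal symbol $\D^*\D f$. Moreover, for each smooth $f$,
\begin{equation}\label{smooth}
(1-K)f=\hbar^2\D^*\D f+O(\hbar^3).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{bounds}, a matrix which is $O(\hbar^m)$ has symbol $O(\hbar^{m-a/2})$ in $C^a$. So the symbol of a Toeplitz sequence has a complete expansion in $C^\infty$. Hence $\cP A=\cM A-T_{k^n\rho_k^{-1}W\sigma(A)}$ is again a Toeplitz sequence.

Write $\cP Q_f\sim\sum\hbar^iT_{c_i}$. Since $\langle Q_g,T_c\rangle=\int gc\,dv+O(\hbar)$ for all smooth $g$ and $c$, formula (\ref{weak}) gives in turn $c_0=0$, $c_1=0$ and $c_2=\D^*\D f$. A general $A$ has the form $Q_f+\hbar Q_{f'}+\hbar^2Q_{f''}+O(\hbar^3)$. As $\cP$ is bounded, $\cP A=\hbar^2T_{\D^*\D f}+O(\hbar^3)$.

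Given $f$, we can choose a Toeplitz sequence $A$, term by term, with $\sigma(A)=f+O(\hbar^3)$. Then (\ref{smooth}) follows from (\ref{factor}) and the boundedness of $K$.
\end{proof}

The next lemma turns information about individual smooth functions into an estimate with the right number of derivatives.

\begin{lemma}\label{taylor}
Suppose $E$ is localised of size $\hbar$, and that $Ef=O(\hbar^3)$ for each fixed smooth $f$. Then $\|Ef\|_{L^p}\leq C\hbar^3\|f\|_{L^p_4}$ for all $f$ and all $1\leq p\leq\infty$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $f$ is supported in the ball $B_1$ of a chart $B_4\subset\mathbb R^{2n}$. Extend it by zero. For $x\notin B_3$ we have $|Ef(x)|\leq C\hbar^4\|f\|_{L^1}$.

Fix a cut-off $\eta$ equal to $1$ on $B_1$ and supported in $B_2$. For $x\in B_3$, let $f_x$ be the Taylor polynomial of degree three of $f$ at $x$, so that $f=\eta f_x+\eta(f-f_x)$. The first term is a linear combination of the finitely many fixed functions $\eta(y)y^\alpha$, $|\alpha|\leq3$. Hence
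\[
|E(\eta f_x)(x)|\leq C\hbar^3\sum_{a\leq3}|\nabla^af(x)|.
\]
By Taylor's formula, the second term contributes at most
\[
C\hbar\int_0^1\!\int_{\mathbb R^{2n}}k^n(1+\sqrt k|z|)^{-2n-6}\,|z|^4\,|\nabla^4f(x+tz)|\,dz\,dt .
\]
By Minkowski's inequality, the $L^p$-norm of this in $x$ is at most $C\hbar k^{-2}\|f\|_{L^p_4}$.
\end{proof}

\begin{lemma}\label{duhamel}
Let $F(t)=\Theta(t\Delta)-\Theta(t\cL)$. For $1<p<\infty$ and $0<t\leq1$,
\[
\|F(t)f\|_{L^p}\leq Ct\|f\|_{L^p},\qquad\big\|F(t)f-\tfrac12t^2\mathcal Zf\big\|_{L^p}\leq Ct^3\|f\|_{L^p_4}.
\]
\end{lemma}

\begin{proof}
By (\ref{mult}) and ellipticity, $e^{-t\cL}$ and $e^{-t\Delta}$ are uniformly bounded on $L^p_{2r}$, and map $L^p_{2r}$ to $L^p_{2r+2}$ with norm $O(t^{-1})$. Put
\[
D(t)=e^{-t\cL}-e^{-t\Delta}=-\int_0^te^{-(t-s)\Delta}\,U\,e^{-s\cL}\,ds .
\]
We use the smoothing of the first exponential when $s<t/2$ and of the second when $s>t/2$. As $U$ has order zero, $D(t)\colon L^p_{2r}\to L^p_{2r+2}$ is uniformly bounded. For $r\geq1$,
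\[
(-1)^rD^{(r)}(t)=(\cL^r-\Delta^r)e^{-t\cL}+\Delta^rD(t),
\]
and $\cL^r-\Delta^r$ has order $2r-2$. So $D^{(r)}(t)\colon L^p_{2r-2}\to L^p$ is uniformly bounded.

Now $F=tD'-D$ and $D(0)=0$, so the case $r=1$ gives the first estimate. Also $F'=tD''$ and $D''(0)=\mathcal Z$, so the case $r=3$ gives the second.
\end{proof}

\section{The comparison with $\Phi(\hbar\cL)$}\label{comparison}

We introduce the function
\[
\chi(x)=\frac{x^2\Theta(x)}{2\Phi(x)} .
\]
It is a Schwartz function on $[0,\infty)$, with $\chi(0)=1$.

\begin{proposition}\label{key}
For $1<p<\infty$ and all smooth $f$,
\[
\|(1-K-\hP)f\|_{L^p}\leq C\hbar\big(\|\hP f\|_{L^p}+\hbar^2\|\pi_0f\|_{L^p}\big).
\]
\end{proposition}

\begin{proof}
The operator in question is $-E$, where
\[
E=K-\Theta(\hbar\cL)=\big(K-\Theta(\hbar\Delta)\big)+F(\hbar).
\]
Lemmas \ref{local} and \ref{duhamel} give
\begin{equation}\label{high}
\|Ef\|_{L^p}\leq C\hbar\|f\|_{L^p}.
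\end{equation}
Next consider $E'=K-\Theta(\hbar\Delta)+\frac12\hbar^2e^{-\hbar\Delta}\mathcal Z$. It is localised of size $\hbar$, by Lemma \ref{local} and (\ref{kernels}), because $\mathcal Z$ has order two. For fixed smooth $f$ we have
\[
Kf=f-\tfrac12\hbar^2\cL^2f+O(\hbar^3),\qquad\Theta(\hbar\Delta)f=f-\tfrac12\hbar^2\Delta^2f+O(\hbar^3),
\]
the first by (\ref{smooth}). So $E'f=O(\hbar^3)$ and Lemma \ref{taylor} applies to $E'$. Now
\[
E=E'+\big(F(\hbar)-\tfrac12\hbar^2\mathcal Z\big)+\tfrac12\hbar^2(1-e^{-\hbar\Delta})\mathcal Z .
\]
Using Lemma \ref{duhamel} and $\|(1-e^{-\hbar\Delta})g\|_{L^p}\leq\hbar\|\Delta g\|_{L^p}$, we obtain
\begin{equation}\label{low}
\|Ef\|_{L^p}\leq C\hbar^3\|f\|_{L^p_4}.
\end{equation}

Split $f=\hP f+f_1$, with $f_1=\Theta(\hbar\cL)f$. We have $\hbar^2\D^*\D f_1=\chi(\hbar\cL)\hP f$ and $\pi_0f_1=\pi_0f$. So the elliptic estimate and (\ref{mult}) give
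\[
\hbar^2\|f_1\|_{L^p_4}\leq C\big(\|\hP f\|_{L^p}+\hbar^2\|\pi_0f\|_{L^p}\big).
\]
Apply (\ref{high}) to $\hP f$ and (\ref{low}) to $f_1$.
\end{proof}

\section{Asymptotics of the eigenvalues}\label{eigenvalues}

\subsection{The kernel}

\begin{lemma}\label{kernel}
If $\phi\in\ker\D$ then $\cP Q_\phi=0$. For large $k$, the map $\phi\mapsto Q_\phi$ is injective on $\ker\D$.
\end{lemma}

\begin{proof}
The field $v_\phi$ is holomorphic and Killing, and $\phi$ determines a lift of it to $L$ which preserves $h$. This lift acts unitarily on $H^0(X,L^k)$. Therefore $J$ times the lift generates automorphisms $\gamma_t$ of $(X,L)$ which act on sections as $e^{tA}$, with $A$ Hermitian. They preserve the image of $X$, so $P_kA=0$.

We have $\gamma_t^*h=e^{ct\phi+O(t^2)}h$ for a universal constant $c\neq0$. Since $\Hilb_k$ is equivariant, its derivative in the direction $\phi$ is a multiple of $A$. Hence so is $Q_\phi$. Injectivity follows from $\sigma(Q_\phi)=\phi+O(\hbar)$.
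\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

In this subsection, norms and inner products are those of $L^2(dv)$. Test functions are finite sums of the $\phi_j$, which are dense in $L^2_1$.

\begin{lemma}\label{forms}
Let $a,b$ be strictly positive functions of $\cL$. Let $D$ be a symmetric operator with $\|a^{-1}Df\|\leq\epsilon\|bf\|$ for all $f$. Then $|\langle Df,f\rangle|\leq\epsilon\langle abf,f\rangle$.
\end{lemma}

\begin{proof}
Compress $D$ to a finite sum of eigenspaces of $\cL$. There the symmetric matrix $(ab)^{-1/2}D(ab)^{-1/2}$ is conjugate to $a^{-1}Db^{-1}$. So its eigenvalues have modulus at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $W_0=1+\hbar\cL$ and $\Psi=\hP+\hbar^2\pi_0$. By (\ref{MW}), and because $U$ has order zero,
\[
\|(W-W_0)f\|\leq C\hbar\|f\|+C\hbar^2\|f\|_{L^2_2}\leq C\hbar\|W_0f\| .
\]
Lemma \ref{forms}, with $a=1$ and $b=W_0$, gives
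\begin{equation}\label{denominator}
\langle Wf,f\rangle=(1+O(\hbar))\langle W_0f,f\rangle .
\end{equation}
Taking the adjoint of $(W-W_0)W_0^{-1}$, we also see that $W_0^{-1}W-1$ has norm $O(\hbar)$ on $L^2$.

The operator $D=W(1-K)-W_0\hP$ is symmetric, and
\[
W_0^{-1}D=W_0^{-1}W\,(1-K-\hP)+(W_0^{-1}W-1)\,\hP .
\]
So Proposition \ref{key} gives $\|W_0^{-1}Df\|\leq C\hbar\|\Psi f\|$. By Lemma \ref{forms},
\[
\big|\langle W(1-K)f,f\rangle-\langle W_0\hP f,f\rangle\big|\leq C\hbar\langle W_0\Psi f,f\rangle .
\]
Put $g=W_0^{1/2}f$. The quotient of Lemma \ref{reduce} is non-negative, so by (\ref{denominator}) it lies between the two quantities
\[
(1\pm C\hbar)\,\frac{\langle(\hP\pm C\hbar\Psi)g,g\rangle}{\|g\|^2}.
\]
The operators $\hP\pm C\hbar\Psi$ are diagonal in the basis $\phi_j$. Their entries are $\pm C\hbar^3$ when $\lambda_j=0$ and $(1\pm C\hbar)\Phi_j$ otherwise. For large $k$ these sequences are non-decreasing in $j$, so they are the min--max values. Hence $\nu'_j=(1+O(\hbar))\Phi_j$, uniformly over all $j$ with $\lambda_j>0$, and Lemma \ref{reduce} gives the theorem for these $j$. If $\lambda_j=0$ then $\nu_{j,k}=0$ by Lemma \ref{kernel}.
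\end{proof}

By comparing dimensions, it follows that $\ker\cP=\{Q_\phi:\phi\in\ker\D\}$ for large $k$.

\subsection{The top of the spectrum}

\begin{proof}[Proof of Proposition \ref{sharp}]
We have $k(1-M)=T_{S/8\pi}+O(\hbar)$, and $k^{-n}\tr(T_f^m)\to\int f^mdv$ for every $m$. So the eigenvalues $t_\alpha$ of $k(1-M)$ are asymptotically distributed as $S/8\pi$. The eigenvalues of $k(1-\cM)$ are the numbers $\frac12(t_\alpha+t_\beta)$, which therefore have the stated limiting distribution.

Consider those $A$ for which $\sigma(A)$ is orthogonal to all eigenfunctions of $\Delta$ with eigenvalue at most $k^{3/2}$. They form a subspace of codimension $O(k^{3n/2})=o(N_k^2)$. On it, by Lemma \ref{bounds},
\[
\|\sigma(A)\|_{L^2}\leq k^{-6}\|\Delta^4\sigma(A)\|_{L^2}\leq Ck^{-2}\|A\|_2 .
\]
So by (\ref{factor}) the quadratic forms of $k(1-\cP)$ and $k(1-\cM)$ differ by $O(k^{-1})$ on this subspace. By interlacing, the two operators have the same limiting distribution.

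Finally, $\Phi_j=1-O(k^{-\infty})$ for $j\geq k^{3n/2}$. If $S\not\equiv0$, it follows that a positive proportion of the eigenvalues satisfy $|4\pi\nu_{j,k}-\Phi_j|\geq c/k$, for some $c>0$.
\end{proof}

\section{Convergence of the eigenspaces}\label{eigenspaces}

\subsection{The proof of Theorem \ref{vectors}}

Write $f=\sigma(A)$.

\emph{Part 1.} By (\ref{factor}), (\ref{MW}) and Lemma \ref{bounds},
\[
\|(1-K)f-\sigma(\cP A)\|_{L^p}\leq C\hbar\|\cP A\|_p .
\]
Combining this with Proposition \ref{key} gives
\[
\|\hP f-\sigma(\cP A)\|_{L^p}\leq C\hbar\big(\|\cP A\|_p+\|\hP f\|_{L^p}+\hbar^2\|A\|_p\big).
\]
Since $\|\hP f\|_{L^p}\leq\|\hP f-\sigma(\cP A)\|_{L^p}+C\|\cP A\|_p$, the middle term can be absorbed.

\emph{Part 2.} It suffices to treat $A=B$ with $\|A\|_2=1$. Put $\epsilon^2=\Phi_r+\hbar^2$. Then $\epsilon\leq2$, and $\epsilon\leq Ck^{-1}(1+r)^{1/n}$ by Weyl's law. By (\ref{factor}) and (\ref{denominator}),
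\[
\langle A,\cM A\rangle-\langle A,\cP A\rangle=\langle Wf,f\rangle=(1+O(\hbar))\big(\|f\|_{L^2}^2+\langle\hbar\cL f,f\rangle\big).
\]
The left-hand side is $1+O(\epsilon)$ by Theorem \ref{main}. So it remains to show that $\langle\hbar\cL f,f\rangle\leq C\epsilon$. Part 1 gives $\|\hP f\|_{L^2}\leq C\epsilon^2$, and Lemma \ref{bounds} bounds $f$ and $\hbar\cL f$ in $L^2$. Since $x\leq C(\Phi(x)^{1/2}+x\Phi(x))$ for $x\geq0$,
\[
\langle\hbar\cL f,f\rangle\leq C\big(\langle\hP f,f\rangle^{1/2}\|f\|_{L^2}+\|\hbar\cL f\|_{L^2}\|\hP f\|_{L^2}\big)\leq C\epsilon .
\]

\emph{Part 3.} Both blocks are bounded, by Lemma \ref{bounds}. Also $\hbar^2\leq C\Phi_s$, because $\lambda_s>0$. Let $\Sigma$ be the first block. Part 1 and Theorem \ref{main} give
\[
\Phi_s\|\Sigma\|\leq\|\hP\Sigma\|\leq\|\Sigma\cP\|+C\hbar\Phi_s\leq\Phi_r\|\Sigma\|+C\hbar\Phi_s .
\]
Now let $\Sigma$ be the second block. On its domain $\cP\geq(1-C\hbar)\Phi_s$. Part 1, applied to $\cP^{-1}A$, gives
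\[
\|\Sigma\|\leq\|\hP\Sigma\cP^{-1}\|+C\hbar\leq(\Phi_r/\Phi_s)\|\Sigma\|+C\hbar .
\]
In each case the claim follows by rearranging. \qed

\subsection{The proof of Theorem \ref{expansion}}

\emph{Part 1.} By Lemma \ref{symbol} there are linear maps $\mathcal E_i$ on $C^\infty(X)$, with $\mathcal E_0=\D^*\D$, such that $\hbar^{-2}\cP T_f\sim\sum\hbar^iT_{\mathcal E_if}$. We solve the formal equation
\[
\Big(\sum\hbar^i\mathcal E_i\Big)\Big(\sum\hbar^iu_i\Big)=\Big(\sum\hbar^iu_i\Big)\Big(\sum\hbar^i\tau_i\Big)
\]
for linear maps $u_i\colon V\to C^\infty(X)$ and $\tau_i\colon V\to V$, with $u_0$ the inclusion and $\tau_0=\lambda$. At order $i\geq1$ the equation prescribes $(\D^*\D-\lambda)u_i-u_0\tau_i$ in terms of earlier data. It therefore has a unique solution with $u_i$ taking values in $V^\perp$.

Let $u(k)$ and $\tau(k)$ be asymptotic sums of these series, given by Borel's lemma, and put $\tilde U\phi=T_{u(k)\phi}$. Then $\hbar^{-2}\cP\tilde U=\tilde U\tau(k)+O(\hbar^\infty)$. The component $\tilde U^\perp$ orthogonal to $F_k$ satisfies
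\[
(\hbar^{-2}\cP-\lambda)\tilde U^\perp=\tilde U^\perp(\tau(k)-\lambda)+O(\hbar^\infty).
\]
By Theorem \ref{main}, $\hbar^{-2}\cP-\lambda$ has an inverse on $F_k^\perp$ which is uniformly bounded for $\|\cdot\|_2$. Also $\tau(k)-\lambda=O(\hbar)$. So $\tilde U^\perp=O(\hbar^\infty)$ in $\|\cdot\|_2$, and hence in operator norm.

Thus $U'=\tilde U-\tilde U^\perp$ maps $V$ into $F_k$, and $U'\phi$ is a Toeplitz sequence with principal symbol $\phi$. The Gram matrix $U'^*U'$ has a complete expansion $1+O(\hbar)$. Since $\dim V=\dim F_k$, we may take $U_k=U'(U'^*U')^{-1/2}$. The space $\sigma(F_k)$ then has a basis of the form $\phi_j+O(\hbar)$ in $C^\infty$, $r\leq j\leq s$, which gives the statement about nearest points.

\emph{Part 2.} The symmetric matrix $\hbar^{-2}U_k^*\cP U_k$ has a complete expansion in $\hbar$, and its eigenvalues are the numbers $4\pi\hbar^{-2}\nu_{j,k}$. Truncate the expansion at order $m$. This moves the eigenvalues by $O(\hbar^{m+1})$. By Rellich's theorem, the ordered eigenvalues of the truncation are given by convergent power series for small $\hbar\geq0$. This proves that the expansions exist.

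To find the second term, let $A=U_k\phi$ and $f=\sigma(A)$. We have
\begin{align*}
\langle A,\cP A\rangle&=\int\Big(\sigma(A^2)-f^2-\frac1{4\pi}|df|^2_{\omega_k}\Big)\theta_k\,dv,\\
\langle A,A\rangle&=\int\sigma(A^2)\,k^{-n}\rho_k\,dv,
\end{align*}
the first by (\ref{hessian}). The expansion of $\rho_k$ gives
\[
\frac1{4\pi}|df|^2_{\omega_k}=\hbar|df|^2-2\hbar^3S_{a\bar b}f_{\bar a}f_b+O(\hbar^4).
\]
Substituting this and (\ref{star}), we find
\[
\langle A,(\hbar^{-2}\cP-\lambda)A\rangle=\int f(\D^*\D-\lambda)f\,dv+\hbar\,\kappa(\phi)+O(\hbar^2).
\]
The integral is $O(\hbar^2)$, because $f=\phi+O(\hbar)$ in $C^\infty$ and $(\D^*\D-\lambda)\phi=0$. So $\hbar^{-2}U_k^*\cP U_k=\lambda+\hbar\kappa+O(\hbar^2)$. \qed

\medskip
As a check, take $\mathcal O(1)\to\C\mathbb P^1$ with the round metric. On spherical harmonics of degree $l\leq k$, the Berezin transform $f\mapsto\sigma(T_f)$ has eigenvalue $b_l=\prod_{i=1}^l\frac{k+1-i}{k+1+i}$. So (\ref{factor}) gives
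\[
4\pi\nu=\frac k{k+1}\Big(1-\Big(1+\frac{l(l+1)}k\Big)b_l\Big).
\]
For $l=2$ this is $12k^{-2}-72k^{-3}+\cdots$, and for $l=3$ it is $60k^{-2}-600k^{-3}+\cdots$. Both agree with the formula for $\kappa$.

\section{The inverse of the Hessian in operator norm}\label{inverse}

Let $\cG$ be the inverse of $\D^*\D$ on $(\ker\D)^\perp$, extended by zero. It is a pseudodifferential operator of order $-4$. So $\cG$, $\Delta\cG$ and $\cG\Delta$ are bounded on $L^\infty$, and in particular $\Gamma<\infty$.

We record one consequence of Lemma \ref{kernel}. If $A\perp\ker\cP$ and $\phi\in\ker\D$, then $0=\langle A,Q_\phi\rangle=\int\phi\,\sigma(A)\,dv+O(\hbar\|A\|_\infty)$. Hence
\begin{equation}\label{orth}
\|\pi_0\sigma(A)\|_{L^\infty}\leq C\hbar\|A\|_\infty .
\end{equation}

\begin{proposition}\label{green}
If $A\perp\ker\cP$ and $\cP A=\hbar^2B$, then
\[
\|A-T_{\cG\sigma(B)}\|_\infty\leq C\hbar\|B\|_\infty .
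\]
\end{proposition}

\begin{proof}
Normalise so that $\|A\|_\infty+\|B\|_\infty=1$, and take $p=2n$, so that $L^p_2\subset C^0$. Put
\[
f=\sigma(A),\qquad g=\hbar^{-2}\hP f,\qquad u=\cG\sigma(B).
\]
Then $u$ is bounded in $L^p_4\subset C^2$. Part 1 of Theorem \ref{vectors} gives $\|g-\sigma(B)\|_{L^p}\leq C\hbar$, so $\cG g=u+O(\hbar)$. By the definition of $\chi$,
\[
f=\hP f+\Theta(\hbar\cL)f=\hbar^2g+\pi_0f+\chi(\hbar\cL)\cG g .
\]
The difference $\chi(\hbar\cL)\cG g-\cG g=\int_0^\hbar\cL\cG\,\chi'(t\cL)g\,dt$ is $O(\hbar)$ in $L^p_2$, by (\ref{mult}). With (\ref{orth}), this shows that $f=u+\hbar^2g+O(\hbar)$.

By (\ref{factor}), $A=\sigma^\dagger f+\hbar^2\cM^{-1}B$. Lemma \ref{bounds} gives
\[
\|\sigma^\dagger(\hbar^2g)\|_\infty\leq k^{n/p}\|\sigma^\dagger(\hbar^2g)\|_p\leq C\hbar .
\]
Since $u$ is bounded in $C^2$, we have $\sigma^\dagger u=T_u+O(\hbar)$ by (\ref{MW}). So, undoing the normalisation,
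\[
\|A-T_u\|_\infty\leq C\hbar\big(\|A\|_\infty+\|B\|_\infty\big).
\]
As $\|T_u\|_\infty\leq C\|B\|_\infty$, the term $\|A\|_\infty$ can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{donaldson}]
Since $4\pi\hbar^{-2}=64\pi^3k^2$, we must show that the maximum of $\|A\|_\infty/\|B\|_\infty$, over pairs as in Proposition \ref{green}, is $\Gamma+O(\hbar)$.

For the upper bound, note that $B\perp\ker\cP$. So by (\ref{orth}),
\[
\|T_{\cG\sigma(B)}\|_\infty\leq\|\cG\sigma(B)\|_{L^\infty}\leq\Gamma\|(1-\pi_0)\sigma(B)\|_{L^\infty}\leq\Gamma(1+C\hbar)\|B\|_\infty .
\]

For the lower bound, take any smooth $g\perp\ker\D$ with $\|g\|_{L^\infty}=1$. All the estimates below are uniform in $g$. Let $B$ be the component of $T_g$ orthogonal to $\ker\cP$. For $\phi\in\ker\D$ we have
\[
\langle T_g,Q_\phi\rangle=\int g\,\sigma(Q_\phi)\,k^{-n}\rho_k\,dv=O(\hbar).
\]
The $Q_{\phi_j}$ with $\lambda_j=0$ form an asymptotically orthonormal basis of $\ker\cP$, and they are bounded in operator norm. So $B=T_g+O(\hbar)$, and $\|B\|_\infty\leq1+C\hbar$.

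Let $A\perp\ker\cP$ solve $\cP A=\hbar^2B$. Proposition \ref{green} and Lemma \ref{local} give
\[
\sigma(A)=e^{-\hbar\Delta}\cG e^{-\hbar\Delta}g+O(\hbar)=\cG g+O(\hbar),
\]
where the last step uses the boundedness of $\Delta\cG$ and $\cG\Delta$ on $L^\infty$. Thus $\|A\|_\infty\geq\|\sigma(A)\|_{L^\infty}\geq\|\cG g\|_{L^\infty}-C\hbar$. Now take the supremum over $g$.
\end{proof}

\section{The Hessians for balanced embeddings}

\begin{proof}[Proof of Theorem \ref{balanced}]
Write $\omega'$ for the K\"ahler form of $h_k$. Define $\Pi_x$, $\sigma$, $T_f$, $Q_f$, $M$ and $\omega_k$ using $h_k$, but keep $dv$, $\Delta$, $\cL$ and $p_\hbar$ as defined by $\omega$. Define $W$ as before, and $\sigma^\dagger$ by its integral formula. Then (\ref{factor}) is unchanged. We check the other inputs to \S\S\ref{strategy}--\ref{inverse}, using the uniformity in the metric of the Bergman and Toeplitz expansions.

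We still have $M=1+O(\hbar)$, and now $\omega_k/k=\omega+O(\hbar)$ in $C^\infty$. This is enough for (\ref{MW}). It also gives $\sigma^\dagger u=T_u+O(\hbar\|u\|_{C^2})$ and $\langle A,T_f\rangle=\int f\sigma(A)(1+O(\hbar))\,dv$.

Near the diagonal, the squared distance functions of $\omega'$ and $\omega$ differ by $\hbar$ times a function which is bounded in $C^\infty$ and vanishes to second order on the diagonal. So replacing one by the other changes the Gaussians in (\ref{offdiag}) by a term which satisfies the bounds on $r_k$. Hence (\ref{kernels}) holds, and with it Lemmas \ref{bounds} and \ref{local}.

Formula (\ref{smooth}) holds with the operator $\D^*\D$ of $\omega'$. On a fixed smooth function this differs from that of $\omega$ by $O(\hbar)$, so (\ref{smooth}) holds as stated.

Finally, for $\phi\in\ker\D$ the field $v_\phi$ is Killing for $\omega'$. It has an $\omega'$-Hamiltonian $\phi'=\phi+O(\hbar)$ in $C^\infty$, depending linearly on $\phi$. So Lemma \ref{kernel} holds with $Q_{\phi'}=T_\phi+O(\hbar)$ in place of $Q_\phi$.

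The proofs of Theorems \ref{main}, \ref{vectors} and \ref{donaldson} use nothing else about the embedding, so they apply unchanged.

For the last statement, discreteness gives $\ker\D=\mathbb R$, so the invariance condition is empty. A balanced inner product is a multiple of $\Hilb_k(h_k)$, where $h_k^k$ is its own Fubini--Study metric, and rescaling an inner product does not affect the Hessian. Donaldson's construction \cite{D1} gives $\omega'=\omega+O(k^{-1})$ in $C^\infty$; see also \cite[\S8]{F}.
\end{proof}

\end{document}
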